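\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathbf r}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{{\Large Successive returns for Axiom A diffeomorphisms:}\\
{\Large a proof by change of measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chazottes and Leplaideur proved that the $n$th return time to a union $A$ of
Markov rectangles, under the equilibrium state of a H\"older potential
$\varphi$, has an analytic and strictly convex scaled generating function.
We give a short proof of their theorem. It consists in dividing the Gibbs
inequality for $\varphi-t\one_A$ by the one for $\varphi$ and summing over the
words that end at the $n$th return. No induced transfer operator is needed,
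and a union of rectangles is treated exactly like a single one.
\end{abstract}

\section{Introduction}

Consider a map $f$ with an ergodic invariant probability measure $\mu$, and a
set $A$ with $\mu(A)>0$. For $x\in A$ and $n\geq1$, write $\rr_A^n(x)$ for the
$n$th smallest integer $k\geq 1$ such that $f^k(x)\in A$. It is finite almost
everywhere by Poincar\'e recurrence, and the ergodic theorem gives
\begin{equation}\label{lln}
\lim_{n\to\infty}\frac{\rr_A^n(x)}{n}=\frac1{\mu(A)}
\quad\text{for $\mu$-almost every }x\in A.
\end{equation}
Large deviations from \eqref{lln} are governed by the growth rate
$\Psi(\alpha)$ of the exponential moments $\E_{\mu_A}[e^{\alpha\rr_A^n}]$,
where $\mu_A=\mu(\cdot\cap A)/\mu(A)$.

Chazottes and Leplaideur \cite{CL} showed that $\Psi$ exists and is analytic
and strictly convex when $f$ is Axiom A, $\mu$ is the equilibrium state of a
H\"older potential $\varphi$, and $A$ is a union of Markov rectangles. Their
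proof uses the first return map projected on an unstable leaf, which in
general has infinitely many branches. It relies on the quasi-compactness of a
family of induced transfer operators \cite{L}, the computation of the
parameter at which these operators diverge, a strict inequality between two
pressures, and the analytic perturbation of their peripheral spectrum.

The purpose of this article is to prove the same theorem without these steps.
We show directly that $\Psi$ is the inverse of the function
$$
a(t)=P(\varphi)-P(\varphi-t\one_A),
$$
where $P$ denotes pressure. On a word of length $m+1$ that starts in $A$ and
ends at the $n$th return, the equilibrium states of $\varphi-t\one_A$ and of
$\varphi$ have ratio $e^{a(t)m-tn}$, up to a bounded factor. For both measures
these words partition $A$. Summing over them gives
$\E_{\mu_A}[e^{a(t)\rr_A^n}]\asymp e^{tn}$, and the properties of $\Psi$ are
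then read off from those of $a$.

The formula $\Psi=a^{-1}$ is not new. Leplaideur and Saussol
\cite[Section 2]{LS} obtained it, and used it to study sets that are not unions
of rectangles. However, they deduce it from the induced operators and from the
theorem of \cite{CL}. Glynn and Whitt \cite{GW} proved, under regularity
conditions, a general correspondence between the generating functions of a
counting process and of its inverse. Jaerisch, Kesseb\"ohmer and Lamei
\cite{JKL} describe induced pressure as a pseudo-inverse of ordinary pressure.
Changing the measure up to a stopping time is the idea of Wald's likelihood
ratio identity \cite{W}. Our contribution is to notice that this idea, applied
to the Gibbs inequality, proves the theorem from scratch. No result of these
papers is used below. We need only the symbolic coding and two textbook facts
about H\"older potentials on a finite alphabet.

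\bigskip

{\it Outline of the article}.
The results are stated in Section \ref{main}. Section \ref{preparatory}
recalls the classical facts and proves three short lemmas. Section \ref{proof}
contains the proof of the main theorem. In Section \ref{corollaries} the same
change of measure yields large deviation estimates.

\section{Statement of results}\label{main}

Our terminology is that of Bowen \cite{B}.

\bigskip

{\bf Assumptions}.
Let $\Omega$ be a basic set of a $C^2$ Axiom A diffeomorphism $f$ of a compact
manifold, and let $\mu$ be the equilibrium state on $\Omega$ of a H\"older
function $\varphi$. Fix a Markov partition $\{R_1,\dots,R_N\}$ of $\Omega$ of
small diameter, and let $A=\bigcup_{i\in I}R_i$ with
$\emptyset\neq A\neq\Omega$.

Let $(\Sigma,\sigma)$ be the associated subshift of finite type and
$\pi:\Sigma\to\Omega$ the coding map. Put
$$
\wt A=\{x\in\Sigma: x_0\in I\},\qquad
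\Sigma'=\{x\in\Sigma: x_k\notin I\text{ for all }k\in\Z\}.
$$
Let $\alpha_0$ be the pressure of $\varphi\circ\pi$ on $\Sigma$ minus its
pressure on $\Sigma'$, with $\alpha_0=+\infty$ if $\Sigma'$ is empty.

\begin{theorem}\label{maintheorem}
We have $\alpha_0>0$, and for every $\alpha<\alpha_0$ the limit
$$
\Psi(\alpha)=\lim_{n\to\infty}\frac1n\log\E_{\mu_A}\big[e^{\alpha\rr_A^n}\big]
$$
exists and is finite. Furthermore:

\noindent 1. $\Psi$ extends holomorphically to a complex neighborhood of
$]-\infty,\alpha_0[$.

\noindent 2. If $f|_\Omega$ is topologically mixing, or if
$\Sigma'\neq\emptyset$, then $\Psi$ is strictly convex on
$]-\infty,\alpha_0[$. In general, strict convexity fails exactly when all
$\sigma$-invariant probability measures give $\wt A$ the same mass, and then
$\Psi(\alpha)=\alpha/\mu(A)$.
\end{theorem}

As a by-product we recover the large deviation estimates of \cite{CL} on the
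range of $\Psi'$.

\begin{theorem}[Large deviations]\label{LD}
Suppose that $\Psi$ is strictly convex, and let $v=\Psi'(\alpha)$ with
$\alpha<\alpha_0$. If $\alpha>0$, then
$$
\lim_{n\to\infty}\frac1n\log\mu_A\{\rr_A^n\geq nv\}
=\Psi(\alpha)-\alpha v=\inf_{\beta<\alpha_0}\{\Psi(\beta)-\beta v\}.
$$
If $\alpha<0$, the same holds for $\mu_A\{\rr_A^n\leq nv\}$.
\end{theorem}

\noindent{\bf Remarks}

\begin{enumerate}
\item Theorem \ref{maintheorem} is the main theorem of \cite{CL}, with the same
value of $\alpha_0$. The proof also shows that
$\log\E_{\mu_A}[e^{\alpha\rr_A^n}]-n\Psi(\alpha)$ is bounded in $n$, and that
the limit is $+\infty$ for $\alpha\geq\alpha_0$.

\item In \cite{CL}, topological mixing is not listed among the assumptions,
but it is invoked in the proof of strict convexity. Some such condition is
necessary. If $\Omega$ has $d\geq2$ cyclically permuted components and $A$ is
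one of them, then $\rr_A^n=dn$ and $\Psi$ is linear.

\item We do not revisit the central limit theorem, the other application given
in \cite{CL}.
\end{enumerate}

\section{Preparatory lemmas}\label{preparatory}

\subsection{Notations and classical facts}

We use the standard properties of the coding \cite[Chapters 3 and 4]{B}. The
shift $\sigma$ is transitive, and it is mixing if $f|_\Omega$ is. The function
$\varphi\circ\pi$ is H\"older, and $\pi$ sends its equilibrium state $\wt\mu$
to $\mu$. The boundaries of the rectangles are $\mu$-null, so for
$\wt\mu$-almost every $x$ and all $k$, we have $f^k(\pi x)\in A$ if and only if
$x_k\in I$. Hence the return times to $A$ and to $\wt A$ have the same law.

From now on we work on $\Sigma$, and write $\varphi,\mu,A$ for
$\varphi\circ\pi,\wt\mu,\wt A$. In particular $\one_A$ is locally constant,
hence H\"older. The letter $\nu$ always denotes a $\sigma$-invariant
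probability measure, and
$$
P(\psi)=\sup_\nu\Big(h_\nu(\sigma)+\int\psi\,d\nu\Big)
$$
is the pressure of $\psi$. The cylinder $[x_0\dots x_m]$ is the set of
$y\in\Sigma$ with $y_k=x_k$ for $0\leq k\leq m$.

Let $\psi,g:\Sigma\to\R$ be H\"older. The two facts we need are the following.

\begin{itemize}
\item[(F1)] {\it Gibbs inequality} \cite[Chapter 1]{B}. The potential $\psi$
has a unique equilibrium state $\mu_\psi$. It is ergodic, and there is
$K(\psi)\geq1$ such that for all $x\in\Sigma$ and $m\geq0$,
$$
K(\psi)^{-1}\leq
\frac{\mu_\psi[x_0\dots x_m]}
{\exp\big(\sum_{k=0}^m\psi(\sigma^kx)-(m+1)P(\psi)\big)}
\leq K(\psi).
$$
In particular $0<\mu_\psi(A)<1$.

\item[(F2)] {\it Analyticity of pressure} \cite[Chapter 5]{R},
\cite[Chapter 4]{PP}. The function $t\mapsto P(\psi+tg)$ is real-analytic on
$\R$.
\end{itemize}

These facts are usually stated for mixing shifts. If $\Sigma$ has period $d$,
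one applies them to $\sigma^d$ on one cyclic class, which is mixing, replacing
each potential by its Birkhoff sum of length $d$. This multiplies pressures by
$d$, and changes cylinders by fewer than $d$ symbols at each end, which affects
only $K(\psi)$.

For completeness we recall why (F2) holds for a mixing shift. It suffices to
work near $t=0$. After adding coboundaries and a constant, $\psi$ and $g$ are
functions on the one-sided shift, and the operator
$Lu(x)=\sum_{\sigma y=x}e^{\psi(y)}u(y)$ satisfies $L1=1$. By the
Ruelle--Perron--Frobenius theorem \cite[Theorem 2.2]{PP}, $L-\mathrm{Id}$ is
invertible on the space $H_0$ of H\"older functions (of a fixed small exponent)
with zero $\mu_\psi$-mean. So $(u,\lambda)\mapsto(L-\mathrm{Id})u-\lambda$ is an
isomorphism of $H_0\oplus\R$. The implicit function theorem therefore solves
$L(e^{tg}(1+u))=\lambda(1+u)$ near $(u,\lambda)=(0,1)$, analytically in $t$.
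For small $t$ the eigenfunction $1+u$ is positive, whence
$\log\lambda=P(\psi+tg)$.

\subsection{The measures $\mu_t$}

For $t\in\R$, let $\mu_t$ be the equilibrium state of $\varphi-t\one_A$, so that
$\mu_0=\mu$. Set
$$
a(t)=P(\varphi)-P(\varphi-t\one_A),\qquad
E_{n,m}=\{x\in A:\rr_A^n(x)=m\}.
$$
The next lemma is the key step.

\begin{lemma}\label{key}
For each $t\in\R$ there is $C_t\geq1$ such that for all $n,m\geq1$,
$$
C_t^{-1}\mu_t(E_{n,m})\leq e^{a(t)m-tn}\,\mu(E_{n,m})\leq C_t\,\mu_t(E_{n,m}).
$$
\end{lemma}

\begin{proof}
A point $x$ lies in $E_{n,m}$ if and only if $x_0\in I$, $x_m\in I$, and exactly
$n+1$ of the symbols $x_0,\dots,x_m$ lie in $I$. Thus $E_{n,m}$ is a disjoint
union of cylinders $[x_0\dots x_m]$ on which
$\sum_{k=0}^m\one_A\circ\sigma^k=n+1$. On such a cylinder, divide (F1) for
$\varphi-t\one_A$ by (F1) for $\varphi$. The sums of $\varphi$ cancel, so the
ratio $\mu_t[x_0\dots x_m]/\mu[x_0\dots x_m]$ is within a factor
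$K(\varphi)K(\varphi-t\one_A)$ of $e^{a(t)(m+1)-t(n+1)}$. Take
$C_t=K(\varphi)K(\varphi-t\one_A)e^{|a(t)-t|}$ and add over the cylinders.
\end{proof}

Put $D(\nu)=P(\varphi)-h_\nu(\sigma)-\int\varphi\,d\nu\geq0$. By the definition
of pressure,
\begin{equation}\label{var}
a(t)=\min_\nu\big\{D(\nu)+t\,\nu(A)\big\}=D(\mu_t)+t\,\mu_t(A).
\end{equation}

\begin{lemma}\label{shape}
The function $a$ is concave and real-analytic, with $a'(t)=\mu_t(A)>0$. It maps
$\R$ bijectively onto $]-\infty,\sup a[$, and $\sup a>0$.
\end{lemma}

\begin{proof}
Analyticity is (F2). By \eqref{var}, $a$ is a minimum of affine functions,
hence concave, and $a(s)\leq a(t)+(s-t)\mu_t(A)$ for all $s,t$. This forces
$a'(t)=\mu_t(A)>0$. Since $a(0)=0$, we get $\sup a>0$. Finally,
$a(s)\leq s\mu(A)\to-\infty$ as $s\to-\infty$.
\end{proof}

\subsection{Computation of $\sup a$}

The last lemma serves only to identify the threshold.

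\begin{lemma}\label{threshold}
We have $\sup a=\alpha_0$.
\end{lemma}

\begin{proof}
An invariant measure is carried by $\Sigma'$ if and only if $\nu(A)=0$. So
$\alpha_0=\inf\{D(\nu):\nu(A)=0\}$, and \eqref{var} gives
$\sup a\leq\alpha_0$. For the converse we may assume $\sup a<\infty$. For
$t>0$, \eqref{var} shows that both $D(\mu_t)$ and $t\mu_t(A)$ are at most
$\sup a$. Let $\nu$ be a weak limit point of $\mu_t$ as $t\to+\infty$. Then
$\nu(A)=0$ because $\one_A$ is continuous, and $D(\nu)\leq\sup a$ because
entropy is upper semicontinuous on a subshift. Hence $\alpha_0\leq\sup a$.
\end{proof}

\section{Proof of Theorem \ref{maintheorem}}\label{proof}

{\bf Existence}.
By Lemmas \ref{shape} and \ref{threshold}, $\alpha_0>0$ and every
$\alpha<\alpha_0$ equals $a(t)$ for a unique $t\in\R$. Fix $n$. By Poincar\'e
recurrence, the sets $E_{n,m}$, $m\geq1$, partition $A$ up to a set that is
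null for both $\mu$ and $\mu_t$. Summing Lemma \ref{key} over $m$ gives
$$
C_t^{-1}\mu_t(A)\leq e^{-tn}\int_Ae^{\alpha\rr_A^n}\,d\mu\leq C_t\,\mu_t(A).
$$
The two bounds are positive and do not depend on $n$. Hence the limit
$\Psi(\alpha)$ exists and equals $t$, that is,
$$
\Psi=a^{-1}\quad\text{on }]-\infty,\alpha_0[.
$$
In particular $\Psi(\alpha)\to+\infty$ as $\alpha\uparrow\alpha_0$. By
monotonicity in $\alpha$, the limit is $+\infty$ for $\alpha\geq\alpha_0$.

\bigskip

\noindent{\bf Analyticity}.
Since $a$ is real-analytic and $a'>0$, its inverse $\Psi$ is real-analytic. The
Taylor series of $\Psi$ converge on discs centered on $]-\infty,\alpha_0[$ and
agree on their overlaps. They define the required holomorphic extension.

\bigskip

\noindent{\bf Strict convexity}.
As the inverse of an increasing concave function, $\Psi$ is convex. Suppose it
is not strictly convex. Then it is affine on some interval, so $a$ is affine on
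some interval, and hence on $\R$ by analyticity. Thus $a(t)=ct$ with
$c=a'(0)=\mu(A)\in\,]0,1[$. By \eqref{var}, $ct\leq D(\nu)+t\nu(A)$ for all $t$
and $\nu$. Letting $t\to\pm\infty$, we obtain
\begin{equation}\label{degenerate}
\nu(A)=c\quad\text{for every invariant probability measure }\nu.
\end{equation}
Conversely, \eqref{degenerate} and \eqref{var} give $a(t)=ct$, that is,
$\Psi(\alpha)=\alpha/\mu(A)$.

It remains to exclude \eqref{degenerate} in the two cases stated. If
$\Sigma'\neq\emptyset$, it carries an invariant measure, for which
$\nu(A)=0\neq c$. If $f|_\Omega$ is mixing, so is $\sigma$, and for large $q$
both $\sigma^q$ and $\sigma^{q+1}$ have a fixed point. Applied to these two
periodic orbits, \eqref{degenerate} shows that $qc$ and $(q+1)c$ are integers.
Then $c$ is an integer, which contradicts $0<c<1$. \qed

\section{Proof of Theorem \ref{LD}}\label{corollaries}

By convexity, $\Psi(\beta)-\beta v$ is minimal at $\beta=\alpha$. Suppose
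$\alpha>0$. Markov's inequality gives
$\mu_A\{\rr_A^n\geq nv\}\leq e^{-\alpha nv}\E_{\mu_A}[e^{\alpha\rr_A^n}]$,
which yields the upper bound.

For the lower bound, take $\beta\in\,]\alpha,\alpha_0[$ and put $t=\Psi(\beta)$
and $w=\Psi'(\beta)>v$. By Lemma \ref{shape}, $w=1/\mu_t(A)$. For
$0<\varepsilon<|w-v|$, the set
$G_n=\{x\in A:|\rr_A^n(x)-nw|\leq n\varepsilon\}$ is contained in
$\{\rr_A^n\geq nv\}$. Summing Lemma \ref{key} over $|m-nw|\leq n\varepsilon$
gives
$$
\mu(G_n)\geq C_t^{-1}e^{n(\Psi(\beta)-\beta w-|\beta|\varepsilon)}\,\mu_t(G_n).
$$
By \eqref{lln} for the ergodic measure $\mu_t$, we have
$\mu_t(G_n)\to\mu_t(A)>0$. Take $\frac1n\log$, then let $n\to\infty$,
$\varepsilon\to0$ and $\beta\to\alpha$, in this order. For $\alpha<0$ the proof
is the same, with $\beta<\alpha$ and the event $\{\rr_A^n\leq nv\}$. \qed

\end{document}
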